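\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\ga}{\alpha}
\newcommand{\bga}{\overline\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\tn}{\mathsf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\oF}{\overline F}
\newcommand{\oK}{\overline K_f}
\newcommand{\MC}{\mathtt{MC}}
\newcommand{\BL}{\mathtt{BL}}
\newcommand{\US}{\mathtt{US}}
\DeclareMathOperator{\re}{Re}

\title[The onset of condensation in the gPS model]{The onset of condensation\\ in the generalized Poland--Scheraga model}
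\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the generalized Poland--Scheraga model two DNA strands of lengths $N\le M$ bind to each other. Berger, Giacomin and Khatib showed that a sufficiently large excess of bases ends up in one big loop or in one unbound strand, and they made a conjecture on how this condensation sets in. We find the sharp asymptotic behavior of the constrained and free partition functions in the bound phase for every sequence $M=M_N\ge N$, every loop exponent $2+\ga\ge2$ and every free end exponent, and we describe the trajectories in all cases. This yields a necessary and sufficient condition for condensation. It proves the conjectured crossover formula for $\ga>1$, with one sign corrected, and it settles the marginal case $\ga=1$. The condensed trajectories are identified in total variation, and the others converge to Brownian or stable bridges.
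\end{abstract}

\maketitle

\section{Introduction}

The Poland--Scheraga model describes a DNA molecule as a succession of bound segments and loops. Its generalized version (gPS model), which comes from biophysics \cite{GO,NG}, allows strands of different lengths and asymmetric loops. Giacomin and Khatib \cite{GK} recognized it as a pinning model built on a bivariate renewal, and found transitions inside the bound phase. When the ratio of the two lengths is below a critical value, the extra bases are spread along the molecule. Above this value, Berger, Giacomin and Khatib \cite{BGK} proved that they condense, either in a loop or in a free end.

The two descriptions leave a gap around the critical ratio, and the switch from one geometry to the other happens inside this gap. Here we close the gap, by giving results with no restriction on the relative size of the strands.

\subsection{The model}
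For $n\ge 2$ let $K(n)=L(n)n^{-(2+\ga)}>0$, where $\ga\ge0$, $L$ is slowly varying and $\sum_{n,m\ge1}K(n+m)=1$. A configuration is a finite sequence $\tau_0=(0,0),\tau_1,\dots,\tau_k$ with increments $(X_l,Y_l)\in\bbN^2$, $\bbN=\{1,2,\dots\}$, such that
\[
(V_1,V_2):=(N,M)-\tau_k
\]
has non negative coordinates. The points $\tau_l=(\tau_l^{(1)},\tau_l^{(2)})$ are the base pairs, the increments are the loops, and $V_1,V_2$ are the lengths of the free ends. The configuration has weight
\begin{equation}\label{eq:weight}
K_f(V_1)K_f(V_2)\prod_{l=1}^k e^hK(X_l+Y_l).
\end{equation}
In the \emph{free} model $K_f(0)=1$ and $K_f(n)=\overline L(n)n^{-\bga}>0$ for $n\geq 1$, with $\bga\in\bbR$ and $\overline L$ slowly varying. In the \emph{constrained} model $K_f=\ind_{\{0\}}$, and we then set $\bga=\infty$. Statements refer to both models unless we say otherwise.

The partition function $Z_{N,M}$ is the sum of the weights, $Z_{N,M}(E)$ is the sum over a set $E$ of configurations, and $\bP_{N,M}(E)=Z_{N,M}(E)/Z_{N,M}$. We write $Z^c_{N,M}$ for the constrained partition function. We evaluate $K$ and $K_f$ at real arguments by rounding up, and we set
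\[
\oK(y):=\sum_{0\le j\le y}K_f(j),\qquad \Phi(\gl):=\sum_{j\ge0}K_f(j)e^{-\gl j}.
\]
The strands are bound when $h>0$. \emph{Throughout the paper $N\to\infty$, $M=M_N\ge N$ is arbitrary, and $h$ may depend on $N$ provided it stays in a compact subset of $(0,\infty)$.} The case $M\le N$ follows by symmetry.

\subsection{Binding strategies}
Let $\gl_*>0$ solve $\sum_{n,m}e^{h-\gl_*(n+m)}K(n+m)=1$. For $\gl\in[0,\gl_*]$ there is a unique $\tn_\gl\ge\gl_*$ such that
\begin{equation}\label{eq:Ql}
Q_\gl(n,m):=e^{h-\tn_\gl n-\gl m}K(n+m)
\end{equation}
is a probability on $\bbN^2$. If $(X,Y)$ has this law, we put
\[
\mu_\gl:=\bE_{Q_\gl}[X],\qquad \gamma_\gl:=\frac{\bE_{Q_\gl}[Y]}{\mu_\gl},\qquad \Sigma_\gl^2:=\frac{\bE_{Q_\gl}[(Y-\gamma_\gl X)^2]}{\mu_\gl}.
\]
Implicit differentiation gives $\partial_\gl\tn_\gl=-\gamma_\gl$ and $\partial^2_\gl\tn_\gl=\Sigma^2_\gl>0$ for $\gl>0$. So $\gamma_\gl$ decreases continuously from $\gamma_c:=\gamma_0$ to $\gamma_{\gl_*}=1$. Since $\sum_n nK(n)<\infty$, the critical ratio $\gamma_c$ is finite, also for $\ga=0$.

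If $M/N<\gamma_c$, exactly one of the renewals \eqref{eq:Ql} drifts towards $(N,M)$: this is the Cram\'er strategy. If $M/N>\gamma_c$ none of them does.

\subsection{On the critical renewal}
We write $\bP,\tn,\mu,\Sigma$ for $Q_0,\tn_0,\mu_0,\Sigma_0$; the last one may be infinite. A law on $\bbN^2$ and the renewal with this inter-arrival law are denoted by the same symbol. Under $\bP$ the variable $X$ has an exponential tail, while
\begin{equation}\label{eq:tail}
\bP(Y=m)\sim c_hK(m),\qquad \oF(y):=\bP(Y>y)\sim\frac{c_h\,yK(y)}{1+\ga},\qquad c_h:=\frac{e^h}{e^{\tn}-1}.
\end{equation}
The variable $\xi:=Y-\gamma_cX$ is centered. The fluctuation scale $a_N$ and the scale $m_N$ of the largest loop are defined, for large $N$, by
\begin{equation}\label{eq:aN}
\frac N\mu\,\bE\big[\min(\xi^2,a_N^2)\big]=a_N^2,\qquad m_N:=\inf\{y:\ \oF(y)\le1/N\}.
\end{equation}
We have $m_N=O(a_N)$, and $a_N\sim\Sigma\sqrt N$ if $\Sigma<\infty$. The \emph{excess of bases} is
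\[
t_N:=M-b_N,\qquad\text{where}\quad b_N:=\gamma_cN-\ind_{\{\ga=0\}}\frac N\mu\,\bE[\xi;\,\xi>a_N].
\]
Let $\cS$ be the L\'evy process with $\bE[e^{\ii\theta\cS(s)}]=e^{s\Psi_\ga(\theta)}$, where $\Psi_\ga(\theta)=-\theta^2/2$ for $\ga\ge1$ and
\[
\Psi_\ga(\theta)=\frac{1-\ga^2}2\int_0^\infty\big(e^{\ii\theta y}-1-\ii\theta y\ind_{\{\ga>0\text{ or }y\le1\}}\big)\frac{dy}{y^{2+\ga}}\qquad\text{for }\ga<1 .
\]
It is stable with index in $[1,2]$, so $\cS(s)$ has a bounded, continuous and positive density $g_s$. The bridge of $\cS$ from $0$ to $y$ is the process on $[0,1]$ that ends at $y$ and whose law on $[0,s]$, $s<1$, has density $g_{1-s}(y-\cS(s))/g_1(y)$.

\subsection{What is known, and the gap}
Sharp estimates and path properties are given in \cite{GK} when $M/N$ stays below $\gamma_c$ and away from it; see also \cite{Mo} for local theorems under Cram\'er's condition. The strong renewal theorems of Berger \cite{B} give $Z^c_{N,M}$ when $t_N=O(a_N)$, and upper bounds elsewhere. Condensation is proven in \cite{BGK} for $\ga>0$ and $t_N\gg a_N$, under the additional hypothesis, when $\ga\ge1$, that
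\begin{equation}\label{eq:BGK}
t_N^2\ \ge\ C_0\,N\log N\;\bE[Y^2;\,Y\le t_N]\qquad\text{with $C_0$ large enough.}
\end{equation}
For $\ga>1$ and the constrained model, \cite[App.~B.2]{BGK} conjectures a two-term formula that should replace \eqref{eq:BGK}. The case $\ga=1$ is left open there, without a conjecture.

For a sum of a fixed number of IID real variables, the competition between a Gaussian term and a big jump goes back to Nagaev \cite{Na} and Rozovskii \cite{Ro}; see also \cite{DDS}. Berger, Birkner and Yuan \cite{BBY} treat its local version, including the marginal tail exponent, and the normalization \eqref{eq:aN} is modeled on theirs. These theorems do not cover the gPS model, in which two dependent coordinates are prescribed and the number of summands is random.

\subsection{Main results I: polymer trajectories}
Let $\cM_1\ge\cM_2$ be the two largest among $Y_1,\dots,Y_k$ (zero if absent). For $B\in\bbR$ we define the profile
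\[
S^B(s):=\tau^{(2)}_{l}-\frac BN\tau^{(1)}_{l},\qquad\text{with $l$ the last index such that }\tau^{(1)}_l\le sN,\quad s\in[0,1].
\]
Convergence of profiles is in law in the Skorokhod space $D[0,1]$.

Assume first that $t_N/a_N\to+\infty$. Choose sequences with $u_N\gg1$, $m_N\ll m_N^+\ll t_N$, $a_N\ll a_N^+\ll t_N$ and $0\le v_N\ll t_N$. If $\bga\ge1$ we also ask that $\oK(v_N)\sim\oK(t_N)$. This is possible because $\oK$ is then slowly varying, and $v_N\gg1$ is enough if $\sum_jK_f(j)<\infty$. The \emph{Moderate Cram\'er}, \emph{Big Loop} and \emph{Unbound Strand} events are
\begin{align*}
E_\MC&:=\{\cM_1<m_N^+,\ V_1\le u_N,\ V_2\le v_N\},\\
E_\BL&:=\{|\cM_1+V_2-t_N|\le a_N^+,\ \cM_2<m_N^+,\ V_1\le u_N,\ V_2\le v_N\},\\
E_\US&:=\{\cM_1<m_N^+,\ V_1\le u_N,\ |V_2-t_N|\le a_N^+\}.
\end{align*}
They are disjoint for large $N$. The last two come from \cite{BGK}; we have written $E_\BL$ so that it also covers the mixed event of \cite[App.~A]{BGK}. We attach to the three events the weights
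\begin{equation}\label{eq:w}
w_\MC:=\oK(t_N)\frac{e^{-t_N^2/(2a_N^2)}}{\sqrt{2\pi}\,a_N},\qquad
w_\BL:=\oK(t_N)\frac{c_hN}{\mu}K(t_N),\qquad w_\US:=K_f(t_N),
\end{equation}
and we set $w:=w_\MC+w_\BL+w_\US$.

\begin{theorem}\label{th:traj}
If $t_N/a_N\to+\infty$, then
\[
\bP_{N,M}(E_\bullet)=\frac{w_\bullet}{w}+o(1)\qquad\text{for }\bullet\in\{\MC,\BL,\US\}.
\]
In particular $\bP_{N,M}(E_\BL\cup E_\US)\to1$ if and only if $w_\MC=o(w_\BL+w_\US)$. If $\liminf w_\MC/w>0$ then, conditionally on $E_\MC$, the profile $S^M/a_N$ converges to the standard Brownian bridge.
\end{theorem}

The next theorem covers all the remaining sequences $M_N$, up to extraction. Let $\varrho(dy)=(1-\bga)y^{-\bga}dy$ on $(0,\infty)$ if $\bga<1$, and $\varrho=\delta_0$ if $\bga\ge1$.

\begin{theorem}\label{th:traj2}
If $t_N/a_N\to x\in[-\infty,\infty)$, then $V_1$ and $\cM_1/m_N$ are tight under $\bP_{N,M}$. Moreover:
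\begin{enumerate}
\item If $x=-\infty$, let $\gl$ solve $\gamma_\gl=M/N$. Then $\gl V_2$ is tight, $\gl\Sigma_\gl\sqrt N\to\infty$, and $S^M/(\Sigma_\gl\sqrt N)$ converges to the standard Brownian bridge.
\item If $x\in\bbR$, then $(V_2/a_N,S^{b_N}/a_N)$ converges to a pair $(V,\cS')$. The law of $V$ is proportional to $g_1(x-y)\varrho(dy)$ and, given $V$, the process $\cS'$ is the bridge of $\cS$ from $0$ to $x-V$.
\end{enumerate}
\end{theorem}

Comparing the weights \eqref{eq:w} locates the onset of condensation.

\begin{corollary}\label{cor}
Let $t_N/a_N\to+\infty$ and $q_N:=N\oF(a_N)+a_NK_f(a_N)/\oK(a_N)$.
\begin{enumerate}
\item If $\min(\ga,\bga)<1$, then $\bP_{N,M}(E_\MC)\to0$.
\item If $\min(\ga,\bga)\ge1$, then $q_N\to0$. Set $t_N^*:=a_N\sqrt{2\log(1/q_N)}$. Then $\bP_{N,M}(E_\MC)$ tends to $1$ if $\limsup t_N/t_N^*<1$, and to $0$ if $\liminf t_N/t_N^*>1$. When $\min(\ga,\bga)>1$,
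\[
t_N^*\sim\Sigma\sqrt{(\min(\ga,\bga)-1)\,N\log N}.
\]
\item Let $1<\ga<\bga\le\infty$, let $h$ be fixed, and suppose that for some $s\in\bbR$
\[
\frac{t_N^2}{\Sigma^2N}=(\ga-1)\log N+(2+\ga)\log\log N-2\log L\big(\sqrt{N\log N}\big)+2s+o(1).
\]
Then $\bP_{N,M}(E_\BL)$ and $1-\bP_{N,M}(E_\MC)$ converge to $\kappa e^s/(1+\kappa e^s)$, where
\[
\kappa=\frac{\sqrt{2\pi}\,c_h}{\mu\,\Sigma^{1+\ga}(\ga-1)^{1+\ga/2}}.
\]
\end{enumerate}
\end{corollary}

Thus the free ends lower the threshold when $\bga<\ga$. For a marginal example, take the constrained model with $K(n)\sim c\,n^{-3}$. Then $(t_N^*)^2\sim(c\,c_h/\mu)N\log N\log\log N$, whereas \eqref{eq:BGK} requires $t_N^2$ to be at least of order $N(\log N)^2$.

\section{Main results II: partition functions and condensed laws}

\subsection{On the constrained model}

\begin{theorem}\label{th:Zc}
\leavevmode
\begin{enumerate}
\item If $t_N/a_N\to-\infty$ and $\gamma_\gl=M/N$, then $Z^c_{N,M}\sim e^{\tn_\gl N+\gl M}/(\mu_\gl\Sigma_\gl\sqrt{2\pi N})$.
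\item If $t_N/a_N\to x\in\bbR$, then $Z^c_{N,M}\sim e^{\tn N}g_1(x)/(\mu a_N)$.
\item If $t_N/a_N\to+\infty$, then
\begin{equation}\label{eq:cross}
e^{-\tn N}Z^c_{N,M}=\bP\big((N,M)\in\tau\big)\sim\frac{e^{-t_N^2/(2a_N^2)}}{\sqrt{2\pi}\,\mu\,a_N}+\frac N{\mu^2}\,\bP\big(Y=\lceil t_N\rceil\big).
\end{equation}
\end{enumerate}
\end{theorem}

Part (2) is the strong renewal theorem of \cite{B}, restated to make the list exhaustive. Part (1) extends the estimate of \cite{GK} up to the boundary of the Cram\'er region. For $\ga>1$ one may replace $a_N$ by $\Sigma\sqrt N$ in \eqref{eq:cross}. The result is the formula conjectured in \cite{BGK}, except for a sign in the constant of the exponent, which has to be changed: see Appendix~\ref{app}.

\subsection{On the free model}
The following statement holds for both models, so it contains Theorem~\ref{th:Zc}.

\begin{theorem}\label{th:Z}
In the three cases of Theorem~\ref{th:Zc} we have, respectively,
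\begin{align}
Z_{N,M}&\sim\Phi(\tn_\gl)\Phi(\gl)\,\frac{e^{\tn_\gl N+\gl M}}{\mu_\gl\Sigma_\gl\sqrt{2\pi N}},\label{eq:Z1}\\
Z_{N,M}&\sim\frac{\Phi(\tn)e^{\tn N}}{\mu}\,\frac{\oK(a_N)}{a_N}\int g_1(x-y)\,\varrho(dy),\label{eq:Z2}\\
Z_{N,M}&\sim\frac{\Phi(\tn)e^{\tn N}}{\mu}\,\big(w_\MC+w_\BL+w_\US\big).\label{eq:Z3}
\end{align}
\end{theorem}

\subsection{The law of the condensed trajectories}
Let $u(n):=\bP(n\in\tau^{(1)})$. Let $\bP_n$ be the law of the critical renewal conditioned on $n\in\tau^{(1)}$ and stopped at the corresponding point $(n,W)$. Its second coordinate is not constrained. Take independent variables as follows:
\begin{itemize}
\item $V_1$ has law $K_f(i)e^{-\tn i}/\Phi(\tn)$, $i\ge0$;
\item $J$ has law $K_f(j)/\oK(t_N)$, $0\le j\le t_N$;
\item $I$ is uniform on $\{0,\dots,N-1\}$;
\item $X_*$ has law $(e^{\tn}-1)e^{-\tn n}$, $n\ge1$.
\end{itemize}
Under $\bQ_\US$ the trajectory has law $\bP_{N-V_1}$, and $V_2=M-W$. Under $\bQ_\BL$ we set $V_2=J$ and $I'=N-V_1-X_*-I$. We draw independent pieces with laws $\bP_I$ and $\bP_{I'}$, ending at heights $W$ and $W'$, and we insert between them the loop $(X_*,Y_*)$, with $Y_*=M-V_2-W-W'$. Outcomes that are not configurations are sent to a cemetery state.

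\begin{theorem}\label{th:TV}
If $t_N/a_N\to+\infty$, then
\[
\Big\|\bP_{N,M}(\,\cdot\setminus E_\MC)-\frac{w_\BL}w\bQ_\BL-\frac{w_\US}w\bQ_\US\Big\|_{\rm TV}\longrightarrow0 .
\]
\end{theorem}

This is an analogue for the gPS model of the theorem of Armend\'ariz and Loulakis \cite{AL} on IID sums.

\subsection{About the proofs, and plan}
In contrast with \cite{BGK}, we never decompose according to the number of renewals. Since $X$ has an exponential tail, the generating function in the variable $N$ has an isolated simple pole, and we follow this pole under perturbations. This is a classical device, see \cite[Ch.~IX]{FS}. We make it uniform over a family of tilted and truncated laws. Truncation followed by a tilt is the method behind the Fuk--Nagaev inequalities \cite{Na} and their local versions \cite{CD,B,BBY}. We truncate at a small multiple of $t_N$, so that the trajectories with a longer loop or free end can be handled by a law of large numbers.

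Section~\ref{sec:tools} contains the local estimates. Section~\ref{sec:below} proves Theorem~\ref{th:traj2}, \eqref{eq:Z1} and \eqref{eq:Z2}. Section~\ref{sec:above} proves Theorem~\ref{th:traj}, Theorem~\ref{th:TV} and \eqref{eq:Z3}. Appendix~\ref{app} proves Corollary~\ref{cor} and discusses the conjecture.

From now on we write $a,t$ for $a_N,t_N$. The constants $c,C>0$ do not depend on $N$, and inequalities are meant for $N$ large. We use freely Karamata's theorem and Potter's bounds \cite[\S1.5]{BGT}.

\section{Local estimates for tilted renewals}\label{sec:tools}

\subsection{Preliminaries}
We call \emph{admissible} a sequence of probabilities
\begin{equation}\label{eq:Q}
Q(n,m)=e^{h-\gl_1n-\gl_2m}K(n+m)\ind_{\{m\le r\}},
\end{equation}
indexed by $N$, such that $\gl_1$ stays in a compact subset of $(0,\infty)$, $\gl_2$ is bounded, $a\le r\le\infty$, and $Y$ is tight. Since $K(n+m)\le CK(1+m)$,
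\begin{equation}\label{eq:basic}
Q(Y=m)\asymp Q(1,m)\asymp e^{-\gl_2m}K(1+m)\ind_{\{m\le r\}},\qquad Q(X=n\,|\,Y)\le Ce^{-cn}.
\end{equation}
These bounds do not use tightness. They show that every sequence of laws $Q_\gl$ is admissible.

Set $\mu_Q:=\bE_Q[X]$ and $U_Q(n,m):=Q((n,m)\in\tau)$. By \eqref{eq:weight}, for $E\subset\{\cM_1\le r\}$,
\begin{multline}\label{eq:master}
Z_{N,M}(E,\,V_1=i,\,V_2=j)\\=e^{\gl_1N+\gl_2M}\,K_f(i)e^{-\gl_1i}\,K_f(j)e^{-\gl_2j}\;Q\big(E,\,(N-i,M-j)\in\tau\big),
\end{multline}
where on the right $E$ refers to the renewal stopped at $(N-i,M-j)$.

For $y\ge1$ put $\sigma^2(y):=\bE[Y^2;Y\le y]$ and $D(y):=\sigma^2(y)/y^2$. This function is regularly varying with index $-\min(1+\ga,2)$. We have $\oF\asymp D$ if $\ga<1$, and $\oF=o(D)$ if $\ga\ge1$. For $1\le y\le y'$,
\begin{equation}\label{eq:potter}
\frac{D(y)}{D(y')}\ge c\Big(\frac{y'}y\Big)^{1/2},\qquad c\Big(\frac{y'}y\Big)^{1/2}\le\frac{\oF(y)}{\oF(y')}\le C\Big(\frac{y'}y\Big)^{2+\ga}.
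\end{equation}
Also $\bE[\min(\xi^2,y^2)]\asymp\sigma^2(y)$: use $\xi^2\le2Y^2+2\gamma_c^2X^2$ for one bound, and restrict to $X=1$ for the other. Hence
\begin{equation}\label{eq:a}
ND(a)\asymp1,\qquad c\sqrt N\le a=o(N),\qquad N\oF(a)\asymp1\ \text{ if }\ga<1,\qquad N\oF(a)\to0\ \text{ if }\ga\ge1.
\end{equation}
Finally,
\begin{equation}\label{eq:b}
b_N=\frac N\mu\,\bE[Y;\,Y\le a]+O(a).
\end{equation}
For $\ga>0$ this holds because $\bE[Y;Y>a]\le Ca\oF(a)$. For $\ga=0$ it holds because $0\le Y\ind_{\{Y>a\}}-\xi\ind_{\{\xi>a\}}\le(a+\gamma_cX)\ind_{\{Y>a\}}$.

\subsection{Moving the pole}
For a complex sequence $(f_n)_{n\ge1}$ we write $f(z)=\sum_nf_nz^n$, and $u_n(f)$ for the coefficient of $z^n$ in $1/(1-f(z))$.

\begin{lemma}\label{lem:pole}
Fix $c_0>0$. Let $f^0$ be a probability on $\bbN$ with mean $\mu^0$, such that $f_1^0\ge c_0$ and $\sum_nf^0_ne^{c_0n}\le1/c_0$. If $\epsilon:=\sum_n|f_n-f_n^0|e^{c_0n}$ is small enough, then $f(e^{-\psi})=1$ has a unique solution $\psi$ in a fixed neighborhood of $0$, and
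\[
\psi=\frac{f(1)-1}{\mu^0}\,(1+O(\epsilon)),\qquad u_n(f)=\frac{1+O(\epsilon)}{\mu^0}\,e^{n\psi}+O(e^{-cn})\quad(n\ge0).
\]
All constants depend only on $c_0$.
\end{lemma}

\begin{proof}
Write $1-f^0(z)=(1-z)G(z)$. Then $G(1)=\mu^0\ge1$, and $G'$ is bounded on $|z|\le e^{c_0/2}$. For $|z|\le1$ we have $\re(1-f^0(z))\ge c_0(1-\re z)\ge c_0|1-z|^2/2$, so $|G(z)|\ge c_0|1-z|/2$. Therefore $|G|$ is bounded below on the unit disk, and hence on a disk $|z|\le e^c$.

By Rouch\'e's theorem $1-f$ has exactly one zero $z_*$ in this disk, and it is bounded away from $0$ on the boundary. From $|1-z_*||G(z_*)|\le\epsilon$ we get $z_*=1+O(\epsilon)$. Thus $f'=\mu^0+O(\epsilon)$ between $1$ and $z_*$, and $1-f(1)=(z_*-1)\mu^0(1+O(\epsilon))$. This gives the formula for $\psi=-\log z_*$. The residue theorem gives $u_n(f)=z_*^{-n-1}/f'(z_*)+O(e^{-cn})$.
\end{proof}

We always apply this lemma with $f^0$ the law of $X$ under an admissible $Q$, and with $c_0$ so small that $\bE_Q[e^{2c_0X}|Y]\le C$. Taking $f=f^0$ shows that $u(n)=1/\mu+O(e^{-cn})$. Together with $u(n)\ge\bP(X=1)^n$, this gives $u(n)\ge c$ for all $n$.

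\subsection{Local bounds and local limits}
For admissible $Q$ let $\ell_Q:=a$ if $\gl_2\le1/a$, and $\ell_Q:=\max(2,1/\gl_2)$ otherwise. A \emph{scale} for $Q$ is a sequence $A\asymp\sqrt{N\sigma^2(\ell_Q)}$. Thus $c\sqrt N\le A\le Ca$, and $a$ is a scale when $\gl_2\le1/a$.

\begin{lemma}\label{lem:fourier}
Let $Q$ be admissible with scale $A$, and fix $\eta>0$. For $\eta N\le n\le N$ and $|\theta|\le\pi$,
\[
\Big|\sum_mU_Q(n,m)e^{\ii\theta m}\Big|\le C\exp\big(-c|A\theta|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The sum equals $u_n(f)$ with $f_k=\bE_Q[e^{\ii\theta Y};X=k]$. Its modulus is at most $1$, so we may assume that $\theta\ge1/A$. By tightness and \eqref{eq:basic}, there is $\theta_0\in(0,1)$ such that Lemma~\ref{lem:pole} applies for $\theta\le\theta_0$.

If $\theta\in[\theta_0,\pi]$ and $|z|\le1$, the increments $(1,1)$ and $(1,2)$ alone give $\re(1-f(z))\ge c(2-|1+e^{\ii\theta}|)\ge c'$. So $|1-f|$ is bounded below on a slightly larger disk, and $|u_n(f)|\le Ce^{-cn}$. This suffices, since $A\le CN$.

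If $\theta\le\theta_0$, write $\psi=\psi_1+\ii\psi_2$. The real part of $\bE_Q[e^{\ii\theta Y-\psi X}]=1$ reads
\[
\bE_Q[e^{-\psi_1X}]-1=\bE_Q\big[e^{-\psi_1X}\big(1-\cos(\theta Y-\psi_2X)\big)\big].
\]
Hence $\psi_1\le0$, and the left-hand side is at most $C|\psi_1|$. Restricting to $X=1$ shows that the right-hand side is at least $c(1-|\phi|)$, where $\phi=\bE_Q[e^{\ii\theta Y}]$. If $Y'$ is an independent copy of $Y$,
\[
1-|\phi|^2=\bE_Q[1-\cos(\theta(Y-Y'))]\ge c\,\bE_Q[1-\cos(\theta(Y-1))]\ge c\,\theta^2\sigma^2\big(\min(\ell_Q,\pi/\theta)\big).
\]
In the last step we used that $Q(Y=m)\ge c\,\bP(Y=m)$ for $m\le\ell_Q$.

If $\pi/\theta\ge\ell_Q$ we obtain $N|\psi_1|\ge c(A\theta)^2$. Otherwise \eqref{eq:potter} gives
\[
N|\psi_1|\ge cND(\pi/\theta)\ge cND(\ell_Q)(\ell_Q\theta)^{1/2},
\]
and $ND(\ell_Q)\asymp(A/\ell_Q)^2$ is bounded below because $\ell_Q\le a$. In both cases $N|\psi_1|\ge c(A\theta)^{1/2}$, and Lemma~\ref{lem:pole} concludes.
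\end{proof}

\begin{lemma}\label{lem:bound}
Let $Q$ be admissible with scale $A$. For $0\le i\le N$, all $m$ and all $y>0$,
\[
U_Q(N-i,m)\le\frac{C(1+i)}A,\qquad Q\big(\cM_1>y,\,(N-i,m)\in\tau\big)\le\frac{C(1+i)}A\,N\,Q(Y>y).
\]
\end{lemma}

\begin{proof}
Fourier inversion and Lemma~\ref{lem:fourier} give $U_Q(n,m)\le C/A$ for $N/4\le n\le N$. The first bound follows, because $U_Q\le1$ and $A\le CN$. The second probability is at most
\[
\sum_{n_1+n+n_2=N-i}\ \sum_{m'>y}Q(n,m')\sum_kU_Q(n_1,k)\,U_Q(n_2,m-m'-k).
\]
The sum over $k$ is at most $1$, and it is at most $C/A$ if $\max(n_1,n_2)\ge N/4$. Otherwise $n+i\ge N/2$. So it is always at most $C(n+i)/A$. We conclude with \eqref{eq:basic}, since $n_1$ takes at most $N$ values.
\end{proof}

Now let $B=O(N)$, and let $\Psi$ be $\Psi_\ga$ or $\Psi_1$. In the next lemma $\cS$ and $g_s$ are those associated with $\Psi$. Consider the condition
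\begin{equation}\label{eq:H}
\frac N{\mu_Q}\Big(\bE_Q\big[e^{\ii\theta(Y-XB/N)/A}\big]-1\Big)\longrightarrow\Psi(\theta)\qquad\text{for every }\theta\in\bbR.
\end{equation}
Lemma~\ref{lem:pole} applies to $f_k=\bE_Q[e^{\ii\theta(Y-XB/N)/A};X=k]$, with $\epsilon\to0$ by tightness. So \eqref{eq:H} is equivalent to the existence, for every $\theta$, of $\psi=\psi_N$ such that
\begin{equation}\label{eq:H2}
\bE_Q\big[e^{\ii\theta(Y-XB/N)/A-\psi X}\big]=1\qquad\text{and}\qquad N\psi\to\Psi(\theta).
\end{equation}

\begin{lemma}\label{lem:LLT}
Let $Q$ be admissible with scale $A$, and assume \eqref{eq:H}.
\begin{enumerate}
\item If $n\le N$ and $n/N\to s\in(0,1]$, then $\sup_m\big|\mu_QA\,U_Q(n,m)-g_s\big((m-nB/N)/A\big)\big|\to0$.
\item If $i$ is fixed and $(m-B)/A\to y$, then under $Q(\,\cdot\,|\,(N-i,m)\in\tau)$ the profile $S^B/A$ converges to the bridge of $\cS$ from $0$ to $y$.
\end{enumerate}
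\end{lemma}

\begin{proof}
(1) With $f$ as above, Lemma~\ref{lem:pole} gives
\[
\mu_Q\sum_mU_Q(n,m)e^{\ii\theta(m-nB/N)/A}=\mu_Q\,u_n(f)\longrightarrow e^{s\Psi(\theta)}.
\]
The claim follows by Fourier inversion and dominated convergence, thanks to Lemma~\ref{lem:fourier}.

(2) Skorokhod's theorem \cite[Th.~16.14]{Ka} says that rescaled random walks converge to a L\'evy process as soon as their positions at time $1$ converge in law. By \eqref{eq:H} it applies under $Q$ to $A^{-1}\sum_{l\le sN/\mu_Q}(Y_l-X_lB/N)$. Moreover $\tau^{(1)}_{\lfloor sN/\mu_Q\rfloor}/N\to s$ in probability, locally uniformly. After this time change, $S^B/A$ converges to $\cS$ under the unconditioned law $Q$.

Fix $s<1$ and let $T$ be the first index with $\tau^{(1)}_T>sN$. The increment $(X_T,Y_T)$ is tight, because it equals $(n',m')$ with probability at most $n'Q(n',m')$. On $\{\tau_T^{(1)}\le N-i\}$, the conditioned law of the first $T$ increments has density
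\[
\frac{U_Q((N-i,m)-\tau_T)}{U_Q(N-i,m)}=\frac{g_{1-s}(y-S^B(s)/A)}{g_1(y)}+o(1)
\]
with respect to $Q$, where the error tends to $0$ in probability by part (1). The limit density has mean one. So the densities are uniformly integrable, and the convergence holds on $[0,s]$.

Finally, the conditioned law is invariant under reversing the order of the increments. Applying the above to the reversed trajectory shows that $\sup_{s'\ge1-\eta}|S^B(s')/A-y|$ tends to $0$ in probability, as $N\to\infty$ and then $\eta\to0$. This extends the convergence to $[0,1]$.
\end{proof}

\subsection{Two estimates near the critical renewal}

\begin{lemma}\label{lem:LLN}
\leavevmode
\begin{enumerate}
\item For $\gl\in[0,\gl_*]$ we have $N\gamma_\gl\ge b_N-Ca(1+\gl a)$. Moreover $N(\tn-\tn_{1/a})\ge b_N/a-C$.
\item Uniformly in $0\le n\le N$, the variables $\cM_1/m_N$ and $(W-nb_N/N)/a$ are tight under $\bP_n$, and $\bE_n[e^{-(W-nb_N/N)/a}]\le C$.
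\end{enumerate}
\end{lemma}

\begin{proof}
(1) The law $Q_\gl$ has density $e^{\eta X-\gl Y}$ with respect to $\bP$, where $\eta=\tn-\tn_\gl$ lies in $[\gl\gamma_\gl,\gl\gamma_c]$ and $\eta\le\tn-\gl_*$. Hence $\bE_{Q_\gl}[Y]\ge\bE[Y;Y\le a]-\gl\sigma^2(a)$ and $\mu_\gl\le\bE[Xe^{\eta X}]\le\mu+C\gl$. The first bound follows from \eqref{eq:a} and \eqref{eq:b}. The second follows from the first and $\eta\ge\gl\gamma_\gl$.

(2) Since $u(n)\ge c$, it is enough to control the first $N$ increments under $\bP$. Their largest second coordinate is tight on the scale $m_N=O(a)$. By \eqref{eq:b},
\[
Y-Xb_N/N=\big(Y\ind_{\{Y\le a\}}-\bE[Y;Y\le a]\big)-(X-\mu)b_N/N+Y\ind_{\{Y>a\}}+O(a/N).
\]
The first two terms are centered, with variance $O(a^2/N)$. By Kolmogorov's inequality the maximum modulus of their partial sums is tight on the scale $a$. The third term is non zero for a tight number of indices, as $N\oF(a)\le C$. This proves tightness. Lastly, $u(n)\bE_n[e^{-W/a}]=e^{-(\tn-\tn_{1/a})n}\,Q_{1/a}(n\in\tau^{(1)})$, and we use (1).
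\end{proof}

\section{Before condensation: proof of Theorem~\ref{th:traj2}, \eqref{eq:Z1} and \eqref{eq:Z2}}\label{sec:below}

\subsection{The case $t/a\to-\infty$}
We have $N\le M<b_N\le\gamma_cN$, so $\gamma_\gl=M/N$ has a solution. By Lemma~\ref{lem:LLN}(1), $\gl a\to\infty$. Take $Q=Q_\gl$ and $\ell=\ell_Q$, so that $\ell\asymp1/\gl$ and $\ell=o(a)$.

Let $\xi_\gl=Y-\gamma_\gl X$. By \eqref{eq:basic}, for $k=2,3$,
\[
\bE_Q|\xi_\gl|^k\le C\,\bE[Y^ke^{-\gl Y}]\le C\ell^{k-2}\sigma^2(\ell)+C\ell^k\oF(\ell)\le C\ell^{k-2}\sigma^2(\ell).
\]
Restricting to $X=1$ and $Y\le\ell$ gives $\bE_Q[\xi_\gl^2]\ge c\sigma^2(\ell)$. So $A:=\Sigma_\gl\sqrt N$ is a scale for $Q$, and $(A/\ell)^2\asymp ND(\ell)\to\infty$ by \eqref{eq:potter}. A Taylor expansion gives
\[
\frac N{\mu_\gl}\big(\bE_Q[e^{\ii\theta\xi_\gl/A}]-1\big)=-\frac{\theta^2}2+O(\ell/A),
\]
which is \eqref{eq:H} with $B=M$ and $\Psi=\Psi_1$.

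We now sum \eqref{eq:master} over $i$ and $j$. The laws $K_f(j)e^{-\gl j}/\Phi(\gl)$ are tight on the scale $\ell=o(A)$, by Potter's bounds and $\Phi(\gl)\ge c\ell K_f(\ell)$. For fixed $i$ and $j=O(\ell)$, Lemma~\ref{lem:LLT}(1) gives $U_Q(N-i,M-j)\sim1/(\mu_\gl A\sqrt{2\pi})$. The other terms are controlled by the first bound of Lemma~\ref{lem:bound}. This proves \eqref{eq:Z1}, and the tightness of $V_1$ and $\gl V_2$.

The second bound of Lemma~\ref{lem:bound} gives $\bP_{N,M}(\cM_1>y)\le CN\oF(y)$, so $\cM_1/m_N$ is tight. The convergence of the profile is Lemma~\ref{lem:LLT}(2), applied conditionally on $(V_1,V_2)$. \qed

\subsection{The case $t/a\to x\in\bbR$}
The left tail of $\xi$ is exponentially small, and $\bP(\xi>y)\sim\oF(y)$. With the normalization \eqref{eq:aN}, $\frac N\mu\bP(\xi>ya)$ converges to $\frac12(1-\ga)_+\,y^{-1-\ga}$ for every $y>0$. The classical stable limit theorem \cite[XVII.5]{Fe} then reads
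\[
\frac N\mu\big(\bE[e^{\ii\theta\xi/a}]-1\big)+\ii\theta\,\frac{\gamma_cN-b_N}a\longrightarrow\Psi_\ga(\theta).
\]
By Lemma~\ref{lem:pole}, the root $\psi$ of $\bE[e^{\ii\theta\xi/a-\psi X}]=1$ is such that $N\psi$ equals the first term above times $1+O(1/a)$. The resulting error is $O(1/a)$ if $\ga>0$, and $O(N/a^2)=o(1)$ if $\ga=0$. So $\psi+\ii\theta(\gamma_cN-b_N)/(Na)$ satisfies \eqref{eq:H2} with $Q=\bP$, $A=a$, $B=b_N$ and $\Psi=\Psi_\ga$. By \eqref{eq:master} and Lemma~\ref{lem:LLT}(1), for fixed $i$ and uniformly for $j=O(a)$,
\begin{equation}\label{eq:win}
Z_{N,M}(V_1=i,V_2=j)=(1+o(1))\,\frac{e^{\tn N}}{\mu a}\,K_f(i)e^{-\tn i}K_f(j)\,g_1(x-j/a).
\end{equation}

To bound the other terms we use \eqref{eq:master} with $Q=Q_{1/a}$. Lemma~\ref{lem:LLN}(1) gives $\tn_{1/a}N+M/a\le\tn N+C$. So Lemma~\ref{lem:bound} yields, for all $i$ and $j$,
\[
Z_{N,M}(V_1=i,V_2=j)\le C\,\frac{e^{\tn N}}a\,e^{-ci}K_f(j)e^{-j/a}.
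\]
The same bound holds with an additional factor $N\oF(y)$ if we restrict to $\cM_1>y$.

Now $\oK(ya)/\oK(a)\to\varrho([0,y])$ for $y>0$, and this ratio is at most $C(1+y)^C$. We can therefore sum \eqref{eq:win}. This gives \eqref{eq:Z2}, the tightness of $V_1$ and $\cM_1/m_N$, and the limit law of $V_2/a$. Lemma~\ref{lem:LLT}(2) gives the conditional limit of the profile. \qed

\section{The crossover: proof of Theorem~\ref{th:traj}, Theorem~\ref{th:TV} and \eqref{eq:Z3}}\label{sec:above}

In this section $x:=t/a\to+\infty$. Set
\[
\varepsilon:=N\oF(t)+\frac{tK_f(t)}{\oK(t)},\qquad\cL:=\log(x/\varepsilon).
\]
Since $\varepsilon$ is bounded, $\cL\to\infty$. By \eqref{eq:tail} and \eqref{eq:w},
\begin{equation}\label{eq:compare}
w_\MC\asymp\frac{\oK(t)}a\,e^{-x^2/2},\qquad w_\BL+w_\US\asymp\frac{\oK(t)}a\,e^{-\cL}.
\end{equation}
By \eqref{eq:potter} and \eqref{eq:a} we have $N\oF(t)\le Cx^{-1/2}$, so $e^\cL\le C(N\oF(t))^{-3}$. Consequently
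\begin{equation}\label{eq:L}
N\oF(t)\le e^{-\cL/4}\qquad\text{and}\qquad\cL\le C\log t.
\end{equation}

Let $\Gamma\ge4$ be a constant, chosen in Section~\ref{sec:far}, and let $r:=t/(16\Gamma)$. We split the configurations into
\[
\mathcal U=\{V_2>r\},\qquad\mathcal B=\{V_2\le r,\ \cM_1>r\},\qquad\mathcal C=\{V_2\le r,\ \cM_1\le r\}.
\]
These sets contain $E_\US$, $E_\BL$ and $E_\MC$ respectively. With $\widetilde Z:=\mu\,e^{-\tn N}Z_{N,M}/\Phi(\tn)$, we are going to show that
\begin{align}
\|\widetilde Z(\cdot\cap\mathcal U)-w_\US\bQ_\US\|_{\rm TV}&=o(w),&\widetilde Z(\mathcal U\setminus E_\US)&=o(w),\label{eq:U}\\
\|\widetilde Z(\cdot\cap\mathcal B)-w_\BL\bQ_\BL\|_{\rm TV}&=o(w),&\widetilde Z(\mathcal B\setminus E_\BL)&=o(w),\label{eq:B}\\
\widetilde Z(\mathcal C)-w_\MC&=o(w),&\widetilde Z(\mathcal C\setminus E_\MC)&=o(w).\label{eq:C}
\end{align}
This implies all three results, apart from the convergence of the profile, which is obtained at the end.

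\subsection{The unbound strand: proof of \eqref{eq:U}}
Only the free model is concerned. By \eqref{eq:master} with $Q=\bP$, the measure $\widetilde Z(\cdot\cap\mathcal U)/w_\US$ has density
\[
\mu\,u(N-V_1)\,\frac{K_f(V_2)}{K_f(t)}\,\ind_{\{V_2>r\}}
\]
with respect to $\bQ_\US$. Here and below the density is $0$ on the cemetery state. Under $\bQ_\US$ the variable $(V_2-t)/a=(b_N-W)/a$ is tight by Lemma~\ref{lem:LLN}(2). So the density tends to $1$ in probability.

By Potter's bounds, its square is at most $C(1+V_2/t)^C\le C(1+e^{(V_2-t)/a})$. Lemma~\ref{lem:LLN}(2) bounds the conditional mean of the last expression given $V_1$ by $Ce^{CV_1/a}$, which has bounded mean. Hence the density tends to $1$ in $L^1$. The same lemma shows that $\bQ_\US(E_\US)\to1$. \qed

\subsection{The big loop: proof of \eqref{eq:B}}
Let $\mathcal N$ be the number of loops with $Y_l>r$. Mark one of these loops in each configuration of $\mathcal B$, sharing the weight equally among the $\mathcal N$ choices. Under $\bQ_\BL$, mark the loop $(X_*,Y_*)$. By \eqref{eq:master} with $Q=\bP$, the marked version of $\widetilde Z(\cdot\cap\mathcal B)/w_\BL$ has density
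\[
\mu^2u(I)\,u(I')\,\frac{K(X_*+Y_*)}{K(t)}\,\frac{\ind_{\{Y_*>r,\ V_2\le r\}}}{\mathcal N}
\]
with respect to the marked version of $\bQ_\BL$. This density is bounded, because $r\asymp t$.

If $\bga<1$, then $w_\BL/w_\US\le CN\oF(t)\to0$, and there is nothing more to prove. If $\bga\ge1$, then $V_2\le v_N=o(t)$ with $\bQ_\BL$-probability tending to $1$. Moreover $I$ and $I'$ tend to infinity in probability. By Lemma~\ref{lem:LLN}(2), the variable $(Y_*+V_2-t)/a=(b_N-W-W')/a$ is tight, and the largest unmarked loop is tight on the scale $m_N$. So the density tends to $1$ in probability, hence in $L^1$, and $\bQ_\BL(E_\BL)\to1$. \qed

\subsection{Tilting in the forbidden direction}
It remains to prove \eqref{eq:C}. By passing to subsequences we may assume that one of the following holds for all $N$, and we define $\gl$ accordingly:
\[
\text{\emph{near case}: }\ x^2\le\Gamma\cL,\quad\gl:=x/a;\qquad\qquad\text{\emph{far case}: }\ x^2>\Gamma\cL,\quad\gl:=4\cL/t.
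\]
In both cases $1\ll\gl t\le\Gamma\cL$, and $\gl\to0$ by \eqref{eq:L}. Put $\ell:=1/\gl$, so that $1\ll\ell\ll r$, and $R:=e^{\gl r}\oF(\ell)$. By \eqref{eq:potter} and \eqref{eq:L},
\begin{equation}\label{eq:R}
e^{\gl r}\le e^{\cL/16},\qquad NR\le Ce^{\cL/16}(\gl t)^{2+\ga}N\oF(t)\le e^{-\cL/8}.
\end{equation}

For $\zeta\in\mathbb C$ with $\re\zeta=\gl$ and $|\zeta|\le2\gl$, let $f_n=\bE[e^{\zeta\xi};\,Y\le r,\,X=n]$. On $\{Y\le\ell\}$ we have $\re(\zeta\xi)\le1$, so $|e^{\zeta\xi}-1|\le e|\zeta\xi|$. On $\{Y>\ell\}$ we have $|e^{\zeta\xi}\ind_{\{Y\le r\}}-1|\le2e^{\gl r}$. So Lemma~\ref{lem:pole} applies with $\epsilon\le C(\gl+R)\to0$. It provides $\psi(\zeta)$ such that $\bE[e^{\zeta\xi-\psi(\zeta)X};Y\le r]=1$ and
\begin{equation}\label{eq:psi}
\psi(\zeta)=\frac{\Lambda(\zeta)}\mu\big(1+O(\gl+R)\big),\qquad\Lambda(\zeta):=f(1)-1=\bE[e^{\zeta\xi}-1;\,Y\le\ell]+O(R).
\end{equation}
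By uniqueness $\chi:=\psi(\gl)$ is real, and $\chi\to0$.

Let $Q$ be the probability with density $e^{\gl\xi-\chi X}\ind_{\{Y\le r\}}$ with respect to $\bP$. It has the form \eqref{eq:Q}, with $\gl_1=\tn+\gamma_c\gl+\chi=\tn+o(1)$ and $\gl_2=-\gl$. By \eqref{eq:basic},
\begin{equation}\label{eq:Qtail}
Q(Y>y)\le C\big(\oF(y)+R\big).
\end{equation}
So $Q$ is admissible, with scale $a$, and $\mu_Q=\mu+o(1)$. The prefactor in \eqref{eq:master} is given by
\begin{equation}\label{eq:pref}
\gl_1N+\gl_2M=\tn N+N\chi+\gl(\gamma_cN-b_N)-\gl t.
\end{equation}

\subsection{Proof of \eqref{eq:C} in the far case}\label{sec:far}
Until $\Gamma$ is chosen, the constants do not depend on $\Gamma$, since we only use that $NR\le1$ for large $N$. From $e^y-1\le y+y^2$ for $y\le1$ we get
\[
\Lambda(\gl)\le\gl\,\bE[\xi;\,Y\le\ell]+CD(\ell)+CR.
\]
Distinguishing $\ell\le a$ from $\ell>a$, we see from \eqref{eq:potter} and \eqref{eq:a} that $ND(\ell)\le C(1+\gl^2a^2)$. Next,
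\[
\gl\,\bE[\xi;\,Y\le\ell]\le\gl\,\bE[Y;\,Y\le a]+\oF(a)-\gl\gamma_c\mu+C\gl\oF(\ell).
\]
By \eqref{eq:b}, this gives $\frac N\mu\gl\,\bE[\xi;Y\le\ell]\le\gl(b_N-\gamma_cN)+C(1+\gl a)$. Since $|\Lambda(\gl)|\le\epsilon$, the error factor in \eqref{eq:psi} changes $N\chi$ by at most $CN(\gl+R)^2\le C(1+\gl^2a^2)$. Altogether
\[
N\chi+\gl(\gamma_cN-b_N)\le C_1(1+\gl^2a^2),
\]
with $C_1$ independent of $\Gamma$.

We now choose $\Gamma:=\max(4,16C_1)$. Then $C_1\gl^2a^2=16C_1\cL^2/x^2\le\cL$, so \eqref{eq:pref} is at most $\tn N+C_1-3\cL$. By \eqref{eq:master}, Lemma~\ref{lem:bound} and \eqref{eq:R},
\[
\widetilde Z(\mathcal C)\le\frac Ca\,e^{-3\cL}\sum_{j\le r}K_f(j)e^{\gl j}\le\frac{\oK(t)}a\,e^{-2\cL}.
\]
This is $o(w)$ by \eqref{eq:compare}. So is $w_\MC$, because $x^2/2>2\cL$. \qed

\subsection{Proof of \eqref{eq:C} in the near case}
Here $e^{-\cL}\le e^{-x^2/\Gamma}$, so $x^ke^{-c\cL}\to0$ for all $k,c>0$. By \eqref{eq:potter}, $N\oF(a)\le Cx^{2+\ga}\varepsilon$, and $\varepsilon=xe^{-\cL}$. Hence $N\oF(a)\to0$ and $\varepsilon\to0$, which forces $\ga\ge1$ and $\bga\ge1$. In particular $b_N=\gamma_cN$. Also $x^2\le C\log(xa)$ by \eqref{eq:L}, so $x^2\le C\log N$.

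\smallskip\noindent
\textbf{First step: the pole.}
Fix $\theta\in\bbR$ and let $\zeta=(x+\ii\theta)/a$. We claim that
\begin{equation}\label{eq:gauss}
N\psi(\zeta)=\tfrac12(x+\ii\theta)^2+o(1).
\end{equation}
By \eqref{eq:psi}, \eqref{eq:basic} and a Taylor expansion,
\[
\Lambda(\zeta)=\zeta\,\bE[\xi;Y\le\ell]+\frac{\zeta^2}2\,\bE[\xi^2;Y\le\ell]+O\big(\gl^3\,\bE[Y^3;Y\le\ell]\big)+O(R).
\]
We treat the first three terms in turn.

Since $\xi$ is centered, $|\bE[\xi;Y\le\ell]|=|\bE[\xi;Y>\ell]|\le C\ell\oF(\ell)$. So the first term is $O(R)$.

We have $\ell=a/x<a$, so on $\{Y\le\ell\}$ the inequality $|\xi|>a$ requires $\gamma_cX>a$. Therefore
\[
\big|\bE[\xi^2;Y\le\ell]-\bE[\min(\xi^2,a^2)]\big|\le a^2\oF(\ell)+Ce^{-ca}.
\]
By \eqref{eq:aN}, the second term equals $\frac\mu{2N}(x+\ii\theta)^2+O(x^2R)+O(e^{-ca})$.

If $\ga<2$, then $\bE[Y^3;Y\le\ell]\le C\ell^3\oF(\ell)$, and the third term is $O(R)$. If $\ga\ge2$, then $\bE[Y^3;Y\le\ell]\le C\ell^{1/2}$, and the third term is $O(\gl^{5/2})=o(1/N)$.

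By \eqref{eq:R} we have $x^2NR\to0$, so $\frac N\mu\Lambda(\zeta)=\frac12(x+\ii\theta)^2+o(1)$. As $x^2(\gl+R)\to0$, \eqref{eq:gauss} follows from \eqref{eq:psi}.

\smallskip\noindent
\textbf{Second step: the local limit.}
Taking $\theta=0$ gives $N\chi=x^2/2+o(1)$. Since $\gl t=x^2$, \eqref{eq:pref} equals $\tn N-x^2/2+o(1)$.

Next let $\psi:=\psi(\zeta)-\chi-\ii\theta x/N$. Since $Y-XM/N=\xi-Xt/N$,
\[
\bE_Q\big[e^{\ii\theta(Y-XM/N)/a-\psi X}\big]=\bE\big[e^{\zeta\xi-\psi(\zeta)X};\,Y\le r\big]=1,
\]
and $N\psi\to-\theta^2/2$ by \eqref{eq:gauss}. This is \eqref{eq:H2} with $A=a$ and $B=M$. By Lemma~\ref{lem:LLT}(1), for fixed $i$ and uniformly in $0\le j\le a/x^2$,
\begin{equation}\label{eq:centre}
U_Q(N-i,M-j)\sim\frac1{\sqrt{2\pi}\,\mu a},\qquad e^{\gl j}\to1.
\end{equation}

\smallskip\noindent
\textbf{Third step: the free ends.}
By Potter's bounds and \eqref{eq:R},
\[
e^{\gl r}\sum_{a/x^2<j\le t}K_f(j)\le Ce^{\cL/16}x^C\,tK_f(t)\le Ce^{\cL/16}x^C\varepsilon\,\oK(t)=o\big(\oK(t)\big).
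\]
In particular $\oK(a/x^2)\sim\oK(t)$. We sum \eqref{eq:master} over $i$ and over $j\le r$. We use \eqref{eq:centre} for bounded $i$ and $j\le a/x^2$, and Lemma~\ref{lem:bound} with the last display for the remaining terms. This gives $\widetilde Z(\mathcal C)\sim w_\MC$.

The same computation shows that, conditionally on $\mathcal C$, the variable $V_1$ is tight and $V_2\le\min(v_N,a/x^2)$ with probability tending to $1$. Here we used $\oK(v_N)\sim\oK(t)$. The second bound of Lemma~\ref{lem:bound} and \eqref{eq:Qtail} give
\[
\bP_{N,M}(\cM_1\ge m_N^+\,|\,\mathcal C)\le CN\big(\oF(m_N^+/2)+R\big)\longrightarrow0 .
\]
This proves \eqref{eq:C}.

\smallskip
Finally, if $\liminf w_\MC/w>0$, the far case cannot occur along a subsequence. By \eqref{eq:master}, conditionally on $\mathcal C$ and on $(V_1,V_2)=(i,j)$, the trajectory has law $Q(\,\cdot\,|\,(N-i,M-j)\in\tau)$. Lemma~\ref{lem:LLT}(2) with $y=0$ shows that $S^M/a$ converges to the Brownian bridge. Since $\bP_{N,M}(E_\MC\,|\,\mathcal C)\to1$, the proof of Theorem~\ref{th:traj} is complete. \qed

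\appendix
\section{About the location of the transition}\label{app}

\subsection{Proof of Corollary~\ref{cor}}
With the notation of Section~\ref{sec:above}, Potter's bounds give $\log\varepsilon=\log q_N+O(\log x)$. By \eqref{eq:compare},
\[
\log\frac{w_\MC}{w_\BL+w_\US}=\log\frac1{q_N}-\frac{x^2}2+O(\log x).
\]
By \eqref{eq:a} and Karamata's theorem, $q_N\asymp1$ if $\min(\ga,\bga)<1$, and $q_N\to0$ otherwise. If $\min(\ga,\bga)>1$, then $q_N=N^{(1-\min(\ga,\bga))/2+o(1)}$. Parts (1) and (2) now follow from Theorem~\ref{th:traj}.

If $\ga>1$, then $\xi$ has a moment of order larger than $2$, so
\begin{equation}\label{eq:aSigma}
a_N^2=\Sigma^2N\,(1+O(N^{-c})).
\end{equation}
In part (3) we have $t_N\sim\Sigma\sqrt{(\ga-1)N\log N}$, and $w_\US=o(w_\BL)$ because $\bga>\ga$. By \eqref{eq:aSigma},
\[
\frac{w_\BL}{w_\MC}\sim\frac{\sqrt{2\pi}\,c_h\Sigma}{\mu}\,N^{3/2}\,\frac{L(t_N)}{t_N^{2+\ga}}\,e^{t_N^2/(2\Sigma^2N)}\longrightarrow\kappa e^s,
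\]
and Theorem~\ref{th:traj} concludes. \qed

\subsection{The conjecture of Berger, Giacomin and Khatib}
Let $\ga>1$ and $t_N/\sqrt N\to+\infty$. If $t_N\le\sqrt N\log N$, then by \eqref{eq:aSigma} replacing $a_N$ with $\Sigma\sqrt N$ changes the Gaussian term of \eqref{eq:cross} by a factor $1+o(1)$. For larger $t_N$ both versions of this term are negligible compared with the other term. Hence
\[
\bP\big((N,M)\in\tau\big)\sim\frac N{\mu^2}\,\bP\big(Y=\lceil t_N\rceil\big)+\frac{c_1}{\sqrt N}\,e^{-\mathbf c\,t_N^2/N},
\]
with $c_1=1/(\sqrt{2\pi}\,\mu\Sigma)$ and
\[
\mathbf c=\frac1{2\Sigma^2}=\frac\mu2\Big(\gamma_c^2\,\mathrm{Var}(X)-2\gamma_c\,\mathrm{Cov}(X,Y)+\mathrm{Var}(Y)\Big)^{-1}.
\]
This is the formula conjectured in \cite[App.~B.2]{BGK}, except that the covariance appears there with a plus sign. The discrepancy comes from the heuristic computation: if the number of renewals is $k=N/\mu+\theta t_N/\bE[Y]$, then $N-\mu k$ equals $-\theta t_N/\gamma_c$, and not $+\theta t_N/\gamma_c$.

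The sign does matter. If $K$ is a pure power, it is strictly log-convex, and therefore
\[
\mathrm{Cov}(X,Y)=\sum_{n<n',\,m<m'}(n'-n)(m'-m)\big[Q_0(n,m)Q_0(n',m')-Q_0(n,m')Q_0(n',m)\big]>0 .
\]

\end{document}
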